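\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{computation}[theorem]{Computation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title{A short proof of the classification of empty lattice $4$-simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iglesias-Vali\~no and Santos showed that every empty lattice $4$-simplex of volume greater than $419$ lies in one of $1+2+46$ explicit families. They reduce the problem to an enumeration of the simplices of volume at most $5184$. Their reduction uses the computer-assisted classification of hollow $3$-polytopes, a second computer search inside those polytopes, and separate volume bounds for width two and for larger width.

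We give a short reduction to the same enumeration that uses none of these. It is done by hand, and rests on one inequality for lattice polygons and one divisibility argument.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A convex body is \emph{hollow} if its interior has no lattice points, and a lattice simplex is \emph{empty} if its vertices are its only lattice points. Empty simplices are the cells of the finest triangulations of lattice polytopes, and in toric geometry they encode terminal quotient singularities. Throughout, volume is normalized so that unimodular simplices have volume one. Projections are taken along rational subspaces, and their target carries the projected lattice.

We need two classical facts from low dimension. The first is that a hollow lattice polygon either has \emph{width one}, that is, projects to a unit segment, or is isomorphic to $2\Delta_2=\conv(0,2e_1,2e_2)$; see \cite{Rab}. The second is White's theorem.

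\begin{theorem}[\cite{White}]\label{thm:white}
For every empty tetrahedron there is an affine functional, integer on the lattice, that equals $0$ on one edge and $1$ on the opposite edge.
\end{theorem}

Let $P=\conv(v_0,\dots,v_4)$ be a $4$-simplex of volume $V$ with vertices in a lattice $\Lambda$. We use barycentric coordinates, so that points have coordinate sum $1$ and vectors have coordinate sum $0$. The edges of $P$ generate the sublattice $\Lambda_0$ of vectors with integer coordinates, and $G=\Lambda/\Lambda_0$ is a subgroup of order $V$ of $(\R/\Z)^5$ that determines $P$. Writing $\{\cdot\}$ for the fractional part,
\begin{equation}\label{eq:empty}
P\text{ is empty}\iff \textstyle\sum_i\{x_i\}\ge2\ \text{ for all nonzero }x\in G.
\end{equation}
If $P$ is empty then $G$ is cyclic (\cite{BBBK}, or Lemma~\ref{lem:cyclic} below). A \emph{tuple} of $P$ is a vector $t\in\Z^5$ such that $t/V$ generates $G$. It matters only modulo $V$, and it may be permuted or multiplied by a unit modulo $V$.

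Our aim is to prove the following theorem of Iglesias-Vali\~no and Santos.

\begin{theorem}[{\cite[Theorem 1.6]{IS21}}]\label{thm:main}
Let $P$ be an empty $4$-simplex of volume $V$, and let $k\in\{1,2,3,4\}$ be the least dimension of a hollow projection of $P$. Every tuple of $P$ satisfies
\begin{equation}\tag{$*$}\label{eq:coprime}
\text{no prime factor of $V$ divides two entries of the tuple.}
\end{equation}
Moreover:
\begin{itemize}
\item[\framebox{$k=1$:}] $P$ has a tuple $(\alpha+\beta,-\alpha,-\beta,-1,1)$ with $\gcd(\alpha,\beta,V)=1$.
\item[\framebox{$k=2$:}] For some $\alpha$ coprime to $V$, $P$ has one of the tuples
\begin{align*}
(1,-2,\alpha,-2\alpha,1+\alpha)&\quad\text{with $V$ odd},\\
\tfrac V2(0,1,0,1,0)+(-1,-1,\alpha,-\alpha,2)&\quad\text{with $V\in4\Z$}.
\end{align*}
\item[\framebox{$k=3$:}] Either $V\le72$, or $P$ has a tuple $\pm\frac VI\,a+b$, where $(I,a,b)$ is one of the $29+17$ entries of Tables~\ref{tab:prim} and~\ref{tab:nonprim} and $I$ divides $V$.
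\item[\framebox{$k=4$:}] $V\le419$.
\end{itemize}
In particular, only finitely many empty $4$-simplices lie outside these families.
\end{theorem}

\begin{table}[ht]
\small
\[
\begin{array}{lll}
(9,1,-2,-3,-5)&(15,1,-2,-5,-9)&(9,6,4,-1,-18)\\
(9,2,-1,-4,-6)&(12,5,-3,-4,-10)&(9,6,5,-2,-18)\\
(12,3,-4,-5,-6)&(15,2,-3,-4,-10)&(12,9,1,-4,-18)\\
(12,2,-3,-4,-7)&(6,4,3,-1,-12)&(10,7,4,-1,-20)\\
(9,4,-2,-3,-8)&(7,5,3,-1,-14)&(10,8,3,-1,-20)\\
(12,1,-2,-3,-8)&(9,7,1,-3,-14)&(10,9,4,-3,-20)\\
(12,3,-1,-6,-8)&(15,7,-3,-5,-14)&(12,10,1,-3,-20)\\
(15,4,-5,-6,-8)&(8,5,3,-1,-15)&(12,8,5,-1,-24)\\
(12,2,-1,-4,-9)&(10,6,1,-2,-15)&(15,10,6,-1,-30)\\
(10,6,-2,-5,-9)&(12,5,2,-4,-15)&
\end{array}
\]
\caption{The vectors $b$ of the $29$ primitive families. Here $I=1$ and $a=0$.}
\label{tab:prim}
\end{table}

\begin{table}[ht]
\small
\[
\begin{array}{c|c|l|l}
I&a&b&\pm V/I \bmod 6\\ \hline
2&(0,0,1,1,0)&(3,-1,-6,2,2)&1,5\\
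2&(1,0,0,0,1)&(4,-3,1,-4,2)&1,3,5\\
2&(1,0,0,0,1)&(2,3,-1,-8,4)&1,3,5\\
2&(0,1,1,0,0)&(1,-6,2,6,-3)&1,5\\
2&(1,0,1,0,0)&(6,-8,4,-3,1)&1,5\\
2&(1,0,0,0,1)&(4,3,-1,-12,6)&1,5\\ \hline
3&(0,0,2,1,0)&(-3,2,1,1,-1)&0,3\\
3&(1,0,2,0,0)&(3,-3,1,-2,1)&2,5\\
3&(0,0,1,2,0)&(-3,1,2,2,-2)&3\\
3&(0,0,1,2,0)&(4,-2,-4,1,1)&3,5\\
3&(1,0,2,0,0)&(3,-6,2,2,-1)&1\\
3&(1,0,2,0,0)&(4,-6,1,2,-1)&3\\
3&(1,0,2,0,0)&(4,-3,1,-4,2)&3\\
3&(0,0,1,1,1)&(1,-6,2,6,-3)&5\\ \hline
4&(2,1,1,0,0)&(3,-3,1,-2,1)&2,4\\
4&(0,1,1,0,2)&(1,3,-1,-6,3)&2,4\\ \hline
6&(1,0,0,4,1)&(1,-3,1,2,-1)&0
\end{array}
\]
\caption{The $17$ nonprimitive families. The last column spells out condition \eqref{eq:coprime} for the tuple $\pm\frac VI a+b$.}
\label{tab:nonprim}
\end{table}

The bound $419$ is attained, and it is known only through a computer search. Like the original proof, ours therefore relies on the following finite check.

\begin{computation}\label{comp}
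Let $419<V\le5184$, and let $t\in(\Z/V\Z)^5$ have sum zero and satisfy $\sum_i\{jt_i/V\}\ge2$ for $j=1,\dots,V-1$. Then, up to order and a unit factor, $t$ is one of the tuples listed under $k=1,2,3$ in Theorem~\ref{thm:main}.
\end{computation}

The enumeration was carried out up to $V=7600$ in \cite[Section 4]{IS19}, and its output was compared with the list in \cite[Section 5]{IS21}. We have not rerun it. It is the only input we take from those two papers, and the original proof needs it in exactly the same range. What we simplify is the passage from this bounded range to all volumes.

The proof is organized as follows. Section~\ref{sec:hollow} has the two main tools. Lemma~\ref{lem:polygon} bounds the area of a lattice polygon that is almost hollow. Lemma~\ref{lem:gap} says that a projection of a hollow $4$-simplex is itself hollow as soon as the images of the facets have volume below $\sqrt V$. Section~\ref{sec:12} treats the easy cases $k=1,2$. For $k=3$ (Section~\ref{sec:3}) we do not list the possible hollow projections. Instead we replace $P$ with an empty simplex that has the same projection and falls in the range of Computation~\ref{comp}. For $k=4$ (Section~\ref{sec:4}) we project twice along shortest vectors and obtain $V\le5184$, whatever the width of $P$.

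\medskip
We close with some history and attributions. The primitive families were found by Mori, Morrison and Morrison \cite{MMM}. Sankaran \cite{San} and Bober \cite{Bob} proved that they cover all but finitely many empty $4$-simplices of prime volume, and Blanco et al.\ \cite{BHHS} saw that composite volumes need more families. In \cite{IS21}, the case $k=3$ uses the classification of hollow $3$-polytopes \cite{AKW} and a computer enumeration of their five-point subconfigurations. The case $k=4$ uses the volume bound of \cite{IS19} for width at least three, which also depends on \cite{AKW}. For width two it uses a case analysis of slices, with Schwarz symmetrization and the inequalities of \cite{AW}. None of this is needed here.

Projecting along shortest vectors (Lemma~\ref{lem:project}) is the method of Kannan and Lov\'asz \cite{KL}; it was applied to hollow polytopes in \cite{NZ,AKW,IS19}. The constant $1/6$ in Lemma~\ref{lem:polygon} plays the role that Pikhurko's bounds \cite{Pik} play in \cite{NZ}. Lemma~\ref{lem:volume} is essentially \cite[Lemma 3.1]{IS19}. Handelman \cite{Han} obtained a quadratic threshold similar to that of Lemma~\ref{lem:gap} for a special class of simplices. Our proof of cyclicity borrows the second moment of the sawtooth function from work on factorial ratios \cite{BB,Sou}. Section~\ref{sec:12} and the way of writing tuples in Section~\ref{sec:3} follow \cite{IS21}.

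\section{How to project hollow polytopes}\label{sec:hollow}

\subsection{Projecting along a lattice vector}

For a convex body $K$, let $\|\cdot\|_K$ be the norm with unit ball $K-K$. If $u$ is a primitive lattice vector, the longest chord of $K$ parallel to $u$ has lattice length $1/\|u\|_K$. A \emph{shortest vector} for $K$ is a nonzero lattice vector of least norm.

Suppose that $K$ has dimension $d$ and that all nonzero lattice vectors have norm at least $\mu$. Minkowski's first theorem gives $\mu^d\Vol(K-K)\le 2^dd!$. The ratio $\Vol(K-K)/\Vol(K)$ is at least $2^d$ by the Brunn--Minkowski inequality, and it equals $\binom{2d}d$ for a simplex \cite{RS}. Hence, for a polygon, a tetrahedron and a $4$-simplex respectively,
\begin{equation}\label{eq:mink}
\Vol(K)\le\frac2{\mu^2},\qquad \Vol(K)\le\frac{12}{5\mu^3},\qquad \Vol(K)\le\frac{192}{35\mu^4}.
\end{equation}

\begin{lemma}\label{lem:project}
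Let $\pi$ be the projection along a primitive vector $u$, and let $\mu=\|u\|_K$.
\begin{enumerate}
\item If $K'$ is a hollow translate of $rK$ and $r>\mu$, then $\pi(K')$ contains a hollow translate of $(r-\mu)\pi(K)$.
\item If $u$ is a shortest vector, then $\|v\|_{\pi(K)}\ge\mu/2$ for every nonzero vector $v$ of the projected lattice.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $rK=(r-\mu)K+\mu K$, and $\mu K$ contains a translate of $[0,u]$. So $K'\supset L+[0,u]$ for some translate $L$ of $(r-\mu)K$. If an interior point $y$ of $L$ projected to a lattice point, the segment $[y,y+u]$ would contain a lattice point interior to $K'$.

(2) Choose $y\in\pi^{-1}(v)$ with $\|y\|_K=\|v\|_{\pi(K)}$. Some $y+\theta u$ with $|\theta|\le1/2$ is a nonzero lattice vector, so $\mu\le\|y\|_K+\mu/2$.
\end{proof}

A hollow segment has length at most one. So if $K$ is a polygon, $\pi(K)$ has length $w$, and some translate of $rK$ is hollow, then part (1) gives
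\begin{equation}\label{eq:planar}
\|u\|_K+1/w\ge r.
\end{equation}

\begin{lemma}\label{lem:volume}
Let $T$ be a simplex, and let $\pi$ be the projection along a primitive vector $u$ with barycentric coordinates $u_i$. The image of the $i$th facet of $T$ has volume $|u_i|\Vol(T)$, and
\[
\|u\|_T=\sum_{u_i>0}u_i=\sum_{u_i<0}|u_i|=\frac{\Vol(\pi(T))}{\Vol(T)}.
\]
\end{lemma}

\begin{proof}
Let $v$ be a vertex of the $i$th facet. The pyramid over that facet with apex $v+u$ has volume $|u_i|\Vol(T)$. It has $u$ as an edge, so its image has the same volume. The images of the facets with $u_i>0$ tile $\pi(T)$, which gives the formula for $\Vol(\pi(T))$. Finally, $u=\mu(p-q)$ with $p,q\in T$ and $\mu>0$ forces $\mu\ge\sum_{u_i>0}u_i$. Equality holds when $p$ and $q$ are proportional to the positive and negative parts of $u$.
\end{proof}

\subsection{Polygons that are almost hollow}

A lattice polygon with five or more lattice points has two that are congruent modulo $2$. Its shortest vectors therefore have norm at most $1/2$.

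\begin{lemma}\label{lem:polygon}
Let $R$ be a lattice polygon that is not hollow but contains a hollow translate $R'$ of $(1-s)R$, where $s\le4/11$. Then $s\ge1/6$ and $\Vol(R)\le60s$.
\end{lemma}

\begin{proof}
Project $R$ along a shortest vector $u$. The image has integer length $w\ge2$.

Suppose $w=2$, and take coordinates in which $R$ lies between the heights $-1$ and $1$. The chord $J$ of $R$ at height $0$ has half-integer endpoints and a lattice point in its relative interior. Let $m$ be its length. Write $R'=(1-2s)R+(z+sR)$. As $R'\subset R$, the height of $z$ lies in $[-s,s]$, so $z+sR$ has a point $p$ at height $0$. Then $p+(1-2s)J$ is a subsegment of $J$ whose relative interior is interior to $R'$, hence free of lattice points. Thus $(1-2s)m\le1$. If $m\ge3/2$, this gives $s\ge1/6$. Otherwise $m=1$ and the midpoint of $J$ is a lattice point, so $s\ge1/4$. By convexity, $\Vol(R)\le4m\le4/(1-2s)$.

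Suppose $w\ge3$. By \eqref{eq:planar} we have $\|u\|_R\ge\frac23-s$, so \eqref{eq:mink} gives $\Vol(R)\le2/(\frac23-s)^2$. If $R$ has at least five lattice points, then $\|u\|_R\le1/2$ and $s\ge1/6$. Otherwise $R$ is a triangle that its interior lattice point cuts into three unimodular triangles. That point is then the centroid, which is interior to $R'$ unless $s\ge1/3$.

It remains to see that $s(1-2s)\ge\frac1{15}$ and $s(\frac23-s)^2\ge\frac1{30}$ on $[\frac16,\frac4{11}]$. Both functions are log-concave, so it suffices to look at the endpoints. There the first equals $\frac19$ and $\frac{12}{121}$, and the second equals $\frac1{24}$ and $\frac{400}{11979}$.
\end{proof}

Now let $Q$ be a $3$-polytope, let $\mu$ be the norm of a shortest vector for $Q$, and let $R$ be the projection of $Q$ along it. A tetrahedron $T\subset Q$ has $\|\cdot\|_T\ge\|\cdot\|_Q$. So \eqref{eq:mink} and Lemma~\ref{lem:volume} give
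\begin{equation}\label{eq:tetra}
\Vol(T)\le\min\left\{\frac{12}{5\mu^3},\ \frac{\Vol(R)}\mu\right\}.
\end{equation}

\begin{corollary}\label{cor:dim3}
Let $Q$ be a hollow lattice $3$-polytope.
\begin{enumerate}
\item The projection of $Q$ along a lattice vector of norm less than $1/6$ is hollow.
\item If $Q$ does not project to a hollow polygon, then every tetrahedron in $Q$ has volume at most $60$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:project}(1), the projection $R$ of $Q$ along a primitive vector of norm $\mu<1$ contains a hollow translate of $(1-\mu)R$. Lemma~\ref{lem:polygon} now gives (1). For (2) take a shortest vector and use \eqref{eq:tetra}. If $\mu\le4/11$ then $\Vol(R)/\mu\le60$, and otherwise $12/(5\mu^3)<50$.
\end{proof}

\subsection{The case of $4$-simplices}

\begin{lemma}\label{lem:cyclic}
If $P$ is an empty $4$-simplex, then no nonzero element of $G$ has two zero coordinates, and $G$ is cyclic.
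\end{lemma}

For a cyclic group the first property is equivalent to \eqref{eq:coprime}, as one sees from the elements of prime order. So the lemma proves the first assertion of Theorem~\ref{thm:main}.

\begin{proof}
Let $\psi(y)=\{y\}-\frac12$ for $y\notin\Z$ and $\psi(y)=0$ for $y\in\Z$, and put $f(x)=\sum_i\psi(x_i)$. If $x\in G$ has $m>0$ nonzero coordinates, then \eqref{eq:empty} says that $m/2\pm f(x)$ are integers, both at least $2$. So either $m=4$ and $f(x)=0$, or $m=5$ and $f(x)=\pm\frac12$.

If $G$ is not cyclic, it has a subgroup $E\cong(\Z/p\Z)^2$ with $p$ prime. Any two coordinates map $E$ injectively, hence bijectively, to $(\frac1p\Z/\Z)^2$. The cross terms in $\sum_E f^2$ therefore vanish, and the sum equals $5p\sum_{j=1}^{p-1}\psi(j/p)^2=5(p-1)(p-2)/12$. On the other hand, $E$ has $p^2-1-5(p-1)$ elements with $m=5$, so the sum equals $(p-1)(p-4)/4$. This gives $p=-1$, which is absurd.
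\end{proof}

We fix the following notation for the rest of the paper. Let $P$ be a lattice $4$-simplex, and let $Q=\pi(P)$ be its projection along a primitive vector $u$. Write $u=b/n$ with $b$ primitive in $\Lambda_0$, so that $n$ is the order of $u$ in $G$. Put
\[
I=V/n,\qquad M=V\max_i|u_i|=I\max_i|b_i|.
\]
By Lemma~\ref{lem:volume}, $M$ is the volume of a tetrahedron contained in $Q$. Also, one of the two sums in that lemma has at most two terms, so
\begin{equation}\label{eq:2M}
V\|u\|_P=I\|b\|_P\le2M.
\end{equation}

\begin{lemma}\label{lem:gap}
If $P$ is hollow and $Q$ is not, then $V\le I^2\lcm(b_i,b_j)$ for some entries $b_i>0>b_j$. In particular, $V\le M^2$.
\end{lemma}

\begin{proof}
Let $x$ be a lattice point with $\pi(x)$ interior to $Q$. The numbers $\theta$ for which $x+\theta u$ is interior to $P$ form a nonempty interval $(-x_i/u_i,\,-x_j/u_j)$, where $u_i>0>u_j$. This interval contains no integer, so its length is at most one:
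\[
0<n\,\frac{|x_ib_j-x_jb_i|}{|b_ib_j|}\le1.
\]
The functional $y\mapsto(y_ib_j-y_jb_i)/\gcd(b_i,b_j)$ is integer at the vertices of $P$ and on $\Lambda_0+\Z u$, which has index $I$ in $\Lambda$. Hence its value at $x$ lies in $\frac1I\Z$, and $|x_ib_j-x_jb_i|\ge\gcd(b_i,b_j)/I$. It follows that $n\le I\lcm(b_i,b_j)$.
\end{proof}

\begin{corollary}\label{cor:listed}
Let $P$ be an empty $4$-simplex. If it has a tuple listed under $k=1$ or $k=2$, then it has a hollow projection of dimension at most two. If it has a tuple $\pm\frac VIa+b$ from the tables and $V>419$, then its projection along $b$ is hollow.
\end{corollary}

\begin{proof}
For the three tuples listed under $k=1,2$, use respectively the maps
\[
x_3+x_4,\qquad(2x_0+x_1,\,2x_2+x_3),\qquad(2x_0+x_4,\,2x_1+x_4).
\]
They are integer on the lattice, and they send $P$ to $[0,1]$ or to $2\Delta_2$.

For a tuple from the tables we have $Ib/V\in\Lambda$, so the number $I$ of Lemma~\ref{lem:gap} is at most the tabulated one. Entries of opposite signs satisfy $I^2|b_ib_j|\le324$ in every case except $b=(15,10,6,-1,-30)$, and there $\lcm(b_i,b_j)\le30$. So Lemma~\ref{lem:gap} shows that the projection is hollow.
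\end{proof}

\section{Proof of the main theorem, cases $k=1,2$}\label{sec:12}

Let $t$ be a tuple of $P$. Congruences in this section are modulo $V$. An affine functional with integer values $c_i$ at the vertices is integer on the lattice if and only if $\sum c_it_i\equiv0$.

\begin{lemma}\label{lem:height}
If a vertex of $P$ is at lattice distance at most two from the opposite facet, then some integer functional equals $0$ at two vertices and $1$ at the other three, or vice versa.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:white} to the facet, and extend the functional to the whole lattice. Then add an integer multiple of the lattice distance to the facet, so as to make the value at the fifth vertex $0$ or $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case $k=1$]
A projection to $[0,1]$ splits the vertices as $4+1$ or $3+2$, and by Lemma~\ref{lem:height} we may assume the latter. So, after reordering, $t_3+t_4\equiv0$. By \eqref{eq:coprime}, $t_4$ is a unit, and we scale it to $1$. Put $\alpha=-t_1$ and $\beta=-t_2$. Then $t_0\equiv\alpha+\beta$, and \eqref{eq:coprime} gives $\gcd(\alpha,\beta,V)=1$.
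\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case $k=2$]
Here $P$ projects onto $2\Delta_2$, which we write as $\{y\in\R^3_{\ge0}:y_0+y_1+y_2=2\}$. Let $v_0,v_1,v_2$ map to $(2,0,0),(0,2,0),(0,0,2)$. No $y_i$ vanishes at both $v_3$ and $v_4$, since Lemma~\ref{lem:height} would then give $k=1$. Up to symmetry, this leaves two possibilities.

If $v_3\mapsto(1,0,1)$ and $v_4\mapsto(0,1,1)$, then $t_3\equiv-2t_0$ and $t_4\equiv-2t_1$, so $t_2\equiv t_0+t_1$. By \eqref{eq:coprime}, $V$ is odd and $t_0,t_1$ are units. Scaling $t_0$ to $1$ turns $(t_0,t_3,t_1,t_4,t_2)$ into the first tuple of the statement.

If $v_3\mapsto(1,1,0)$ and $v_4\mapsto(0,0,2)$, then $t_3\equiv-2t_0$ and $2(t_2+t_4)\equiv0$. Since $k\neq1$ we have $t_2+t_4\not\equiv0$. So $V$ is even, $t_4\equiv V/2-t_2$ and $t_1\equiv V/2+t_0$. As $t_3$ is even, \eqref{eq:coprime} makes $t_0$ and $t_1$ odd, so $4\mid V$. Every prime factor of $V$ now divides $V/2$, and \eqref{eq:coprime} shows that $t_0,t_2$ are units. Scaling $t_0$ to $-1$ turns $(t_0,t_1,t_2,t_4,t_3)$ into the second tuple.
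\end{proof}

\section{Proof of the main theorem, case $k=3$}\label{sec:3}

In this section $P$ is empty, $k=3$, $V>72$, and $u=b/n$ is chosen so that $Q$ is hollow. By Corollary~\ref{cor:dim3}(2) we have $M\le60$. We first look at the facets of $P$ that are parallel to $u$.

\begin{lemma}\label{lem:pyramid}
At most one coordinate of $u$ is zero. If one is, the corresponding facet of $P$ projects to a hollow polygon.
\end{lemma}

\begin{proof}
We have $|u_i|\le M/V<1$ for all $i$. If $u_i$ were the only positive coordinate, $v_i-u$ would be a lattice point of $P$ other than a vertex. The same applies to $-u$. So each sign occurs at least twice, which proves the first claim.

Suppose that $u_0=0$ and $u_1,u_2>0>u_3,u_4$. Then $Q$ is a pyramid over a quadrilateral $F$, whose diagonals are the images of $v_1v_2$ and $v_3v_4$. Its height $h$ is at least two, since $k\ne1$. We assume that $F$ is not hollow and deduce that $V\le72$.

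Let $\varphi=x_i+x_j$ be the functional given by Theorem~\ref{thm:white} on the facet $x_0=0$. The integer $u_i+u_j$ is not zero, as otherwise $F$ would have width one. So $u_i$ and $u_j$ have the same sign, we may take $\varphi=x_1+x_2$, and $u_1+u_2=1$. This has two consequences. First, $V=\Vol(Q)$ by Lemma~\ref{lem:volume}. Second, $\pi$ maps each lattice plane of the facet on which $\varphi$ is constant isomorphically onto the lattice plane of $F$, so the diagonals of $F$ are primitive.

Take a shortest vector for $F$. Let $1/\ell$ be its norm, and let $w\ge2$ be the length of the projection of $F$ along it. We have $\ell\ge2$ because $F$ has at least five lattice points, $\ell\le6$ by Corollary~\ref{cor:dim3}(1), and $w\le2\ell$ by Lemma~\ref{lem:project}(2). The section $F'$ of $Q$ at height one is a hollow translate of $(1-1/h)F$, so \eqref{eq:planar} gives
\[
1/\ell+1/w+1/h\ge1.
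\]

Suppose that $h\ge7$. Then $w=2$. For $y\in[0,2]$ let $g(y)$ be the length of the chord of $F$ over $y$, and assume $g(0)\ge g(2)$. If $g(0)=0$, the middle chord is a diagonal of length $\ell\ge2$, which is impossible. So $g(0)\ge1$. If $g(1)\ge2$, then $g>\frac76$ on $(\frac16,\frac{17}{12})$. Otherwise $g(0)=\ell\ge2$, and the half-integer $g(1)$ is at least $\frac32$ because $F$ is not a triangle; then $g>\frac76$ on $(0,\frac{11}9)$. Both intervals are longer than $\frac76$, while $1-1/h\ge\frac67$. So the chords of $F'$ are longer than one over an interval longer than one, and $F'$ is not hollow, a contradiction.

Thus $h\le6$. Also $w\le6$, since $3/w\ge1/\ell+1/w\ge1/2$. So $1/\ell$, $1/w$ and $1/h$ lie in $[\frac16,\frac12]$ and have sum at least one. Their product is then at least $\frac1{36}$. Indeed, the triples in this range with sum one form a hexagon whose vertices are the permutations of $(\frac16,\frac13,\frac12)$, and the product is log-concave. Hence $V=h\Vol(F)\le2\ell wh\le72$.
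\end{proof}

\begin{lemma}\label{lem:transfer}
There is a lattice $\Lambda'\supset\Lambda_0$ with $\Lambda'+\R b=\Lambda+\R b$ for which $P$ is an empty simplex of volume $V'\in(2592,5184]$, and which contains $Ib/V'$.
\end{lemma}

\begin{proof}
The class of $u$ generates the subgroup of index $I$ of the cyclic group $G$, so it is $I$ times some generator of $G$. Hence $P$ has a tuple $t=na+b$ with $a\in\Lambda_0$.

Let $d=\gcd(n,I)$, so that $Id\le M^2\le3600$. If $Id>2592$, put $q=1$. Otherwise, use Bertrand's postulate to choose a prime $q$ with $2592<Idq\le5184$. This prime divides no nonzero $b_i$: if $|b_i|\ge2$, then $I\le30$ and $q>2592/I^2>60/I\ge|b_i|$.

Put $n'=dq$ and $V'=In'$. A prime factor of $V'$ that does not divide $n'$ divides $I$ but not $n$. So we can choose an integer $r$ such that, for each prime $p\mid V'$,
\[
r\equiv1\pmod p\quad\text{if }p\mid n',\qquad\qquad rn\equiv n'\pmod p\quad\text{if }p\nmid n'.
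\]
Note that $r$ is coprime to $V'$. Let $t'=n'a+rb$. If $p=q$, then $t'\equiv b\pmod p$, and $b$ has at most one zero entry by Lemma~\ref{lem:pyramid}. Every other prime $p\mid V'$ divides $V$, and $t'\equiv rt\pmod p$. So $t'$ satisfies \eqref{eq:coprime} with respect to $V'$.

Let $\Lambda'=\Lambda_0+\Z\,t'/V'$, in which $\Lambda_0$ has index $V'$. Both $t/V$ and $t'/V'$ lie in $a/I+\R b$, so $\Lambda'+\R b=\Lambda+\R b$. Also, $\Lambda'$ contains $b$ and $rb/n'=It'/V'-a$, hence $b/n'=Ib/V'$.

Suppose that $x\in P$ is a lattice point for $\Lambda'$ and is not a vertex. Then $\pi(x)$ is a lattice point of $Q$, and by \eqref{eq:coprime} at most one coordinate of $x$ is zero. If $x_i=b_i=0$ for some $i$, then $\pi(x)$ is in the relative interior of the image of the $i$th facet, contrary to Lemma~\ref{lem:pyramid}. Otherwise the line $x+\R b$ meets the interior of $P$, so $\pi(x)$ is interior to $Q$, again a contradiction.
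\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case $k=3$]
Let $P'$ be the simplex $P$ with the lattice $\Lambda'$ of Lemma~\ref{lem:transfer}. Its projection along $b$ is still $Q$, with the same lattice.

We claim that $b$ is the only direction along which $P'$ has a hollow projection. By \eqref{eq:2M}, the lattice vector $Ib/V'$ has norm at most $120/V'<1/6$, and norms do not grow under projection. If the projection along another direction were hollow, then by Corollary~\ref{cor:dim3}(1) so would be the projection along both directions. This polygon is a projection of $Q$, which contradicts $k=3$.

In particular, $P'$ has no hollow projection of dimension at most two. By Computation~\ref{comp} and Corollary~\ref{cor:listed}, after reordering the vertices, $P'$ has a tuple given by an entry $(I_0,a_0,b_0)$ of the tables, and $b_0=\pm b$. Let $C$ be the image of $\R b$ in $(\R/\Z)^5$. Since $\Lambda+\R b=\Lambda'+\R b$, we get
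\[
G+C=\langle a_0/I_0\rangle+C.
\]

It remains to read off a tuple of $P$. In every row of Table~\ref{tab:nonprim}, the vector $a_0$ has an entry $1$ and at least two zeros, and the entries of $b_0$ at those zeros have greatest common divisor one. So $a_0/I_0$ has order exactly $I_0$ modulo $C$, as it trivially does for Table~\ref{tab:prim}. Since $G\cap C$ has order $n$, it follows that $I_0=I$. The only units modulo $I\in\{1,2,3,4,6\}$ are $\pm1$. Hence a generator of $G$ lies in $\pm a_0/I+C$, and $P$ has a tuple $\pm na_0+cb_0$. Here $c$ is an integer because $b_0$ is primitive. By \eqref{eq:coprime} applied to the zeros of $a_0$, it is a unit modulo $V$. Multiplying by its inverse, which is $\pm1$ modulo $I$, gives a tuple $\pm\frac VIa_0+b_0$.
\end{proof}

\section{Proof of the main theorem, case $k=4$}\label{sec:4}

\begin{theorem}\label{thm:bound}
A hollow lattice $4$-simplex $P$ with no hollow projection of smaller dimension has volume $V\le5184$.
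\end{theorem}

\begin{proof}
Project $P$ along a shortest vector, of norm $\lambda$, to obtain $Q$. Project $Q$ along a shortest vector, of norm $\mu$, to obtain $R$. Neither $Q$ nor $R$ is hollow. By Lemma~\ref{lem:gap}, \eqref{eq:2M} and \eqref{eq:tetra},
\[
V\le\min\left\{M^2,\ \frac{2M}\lambda\right\},\qquad
M\le\min\left\{\frac{12}{5\mu^3},\ \frac{\Vol(R)}\mu\right\}.
\]
Since $5184=72^2$, we may assume $M>72$. In particular $\mu<1/3$. Let $s=\lambda+\mu$.

Suppose that $s\le4/11$. By Lemma~\ref{lem:project}(1), applied twice, $R$ contains a hollow translate of $(1-s)R$. Lemma~\ref{lem:polygon} gives $s\ge1/6$ and $72<M\le60s/\mu$, so $\mu<5\lambda$. By Lemma~\ref{lem:project}(2) we also have $\mu\ge\lambda/2$. Therefore
\[
V\le\frac{120\,s}{\lambda\mu}=\frac{120}s\left(2+\frac\mu\lambda+\frac\lambda\mu\right)\le720\cdot\frac{36}5=5184.
\]

Suppose now that $s>4/11$. If $\lambda\ge2/11$, then \eqref{eq:mink} gives $V\le\frac{192}{35}(\frac{11}2)^4<5020$. Otherwise $\mu\in[\frac2{11},\frac13]$. On this interval the log-concave function $(\frac4{11}-\mu)\mu^3$ is at least $(\frac2{11})^4$, as one checks at the endpoints. Since $\lambda>\frac4{11}-\mu$,
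\[
V\le\frac{24}{5\lambda\mu^3}\le\frac{24}5\left(\frac{11}2\right)^4<4400.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case $k=4$]
By Theorem~\ref{thm:bound} we have $V\le5184$. If $V$ were greater than $419$, Computation~\ref{comp} and Corollary~\ref{cor:listed} would give $k\le3$.
\end{proof}

\end{document}
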